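\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\G}{\Gamma}
\newcommand{\AG}{A_\G}
\newcommand{\La}{\Lambda}
\newcommand{\F}{\mathcal{F}}
\newcommand{\n}{\mathfrak{n}}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\vcd}{vcd}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\gd}{\operatorname{\underline{gd}}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title[Automorphism groups of RAAGs]{Bredon dimensions of automorphism groups of right-angled Artin groups}
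\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20F36 (primary), 20F28, 20J05, 55R35}

\begin{document}

\begin{abstract}
Charney and Vogtmann showed that the outer automorphism group of a right-angled Artin group is virtually torsion-free, of finite virtual cohomological dimension $d$. We prove that these properties pass to $N(S)/S$ for every virtually solvable subgroup $S$. It follows that the group has finite-dimensional classifying spaces for its virtually cyclic, virtually abelian and amenable subgroups. For subgroups of Hirsch length at most $k$, the Bredon dimension of each principal congruence subgroup of level at least $3$ is at most $d+k$, and this bound is optimal. The results extend to automorphism groups of all virtually special groups.
\end{abstract}

\maketitle

\section{Introduction}

Let $\G$ be a finite simplicial graph. The right-angled Artin group $\AG$ has a generator for each vertex of $\G$, subject to the condition that the two ends of each edge commute. The groups $\GL_n(\Z)$ and $\Out(F_n)$ are both of the form $\Out(\AG)$, and both act properly on finite-dimensional contractible complexes. Each also acts on a finite-dimensional complex with virtually cyclic stabilizers, in such a way that every virtually cyclic subgroup has contractible fixed set \cite{DKP,GHS}. A complex of this second kind is called a classifying space for the family of virtually cyclic subgroups, and it is the space which enters the Farrell--Jones conjecture. This raises the question of whether every $\Out(\AG)$ has a finite-dimensional classifying space for this family, or for larger ones, and of how small the dimension can be.

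Charney and Vogtmann \cite{CV} proved that $\Out(\AG)$ is virtually torsion-free and has finite virtual cohomological dimension (vcd). Day and Wade \cite{DW} showed that it is of type VF, and with Sale \cite{DSW} they gave an algorithm for the vcd. Bregman, Charney and Vogtmann \cite{BCV} built an outer space on which it acts properly. Fioravanti \cite{Fi} extended the theorem of \cite{CV} to $\Out(G)$ for every virtually special group $G$. Families containing infinite subgroups require control of the \emph{Weyl groups} $N(S)/S$. These are quotients of subgroups, so they do not automatically inherit a finite vcd. Degrijse, K\"ohl and Petrosyan \cite{DKP} treated the virtually cyclic family for a class of linear groups including $\GL_n(\Z)$. Guerch, Hughes and S\'anchez Salda\~na \cite{GHS} analyzed centralizers in $\Out(F_n)$ and found that its level $3$ subgroup has virtually cyclic dimension $2n-2$, one more than the vcd. Upper bounds for virtually abelian families in mapping class groups are given in \cite{JLS}.

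In this paper we show that for every virtually solvable subgroup $S$ of $\Out(\AG)$, the Weyl group is virtually torsion-free and
\[
\vcd N(S)/S=\vcd N(S)-h(S),
\]
where $h(S)$ is the Hirsch length. We deduce that $\Out(\AG)$ has a finite-dimensional classifying space for every family of virtually solvable subgroups which is closed under commensurability. If the members of the family have Hirsch length at most $k$, then the Bredon cohomological dimension of any principal congruence subgroup of level at least $3$ is at most
\[
\vcd \Out(\AG)+k .
\]
This bound is attained for every value of the vcd and every $k$ up to the vcd. For the whole group we obtain it only up to an additive error $O(n\log\log n)$, where $n$ is the number of vertices. Apart from the explicit choice of subgroup and the size of the error, the same results hold for $\Out(G)$ and $\Aut(G)$ whenever $G$ is virtually special. The full statement is Theorem~\ref{main}. The case $S=1$ is the theorem of \cite{CV} and \cite{Fi}, which we use in the proof.

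The argument needs no description of centralizers. It uses the action of $\Out(G)$ on the nilpotent quotients of $G$, in the tradition of Bass and Lubotzky \cite{BL} and, for right-angled Artin groups, of Toinet \cite{To} and Wade \cite{Wa}. Each solvable subgroup is seen faithfully on one of these quotients, and Zariski closures, used as in \cite{DKP}, show that its Weyl group has finite vcd. The resulting bound depends on the subgroup, but a formula of Fel'dman converts any finite bound into the exact value.

\section{Isolated subgroups}\label{isolated}

By an algebraic group we mean a Zariski closed subgroup of some $\GL_m(\C)$. We will use the following classical facts.
\begin{itemize}
\item[(A)] Solvable subgroups of $\GL_m(\Z)$ are polycyclic, and are closed in the congruence topology \cite[Chapters 2 and 4]{Se}.
\item[(B)] The Hirsch length of a unipotent subgroup of $\GL_m(\Z)$ is the dimension of its Zariski closure \cite[Chapter II]{Ra}.
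\item[(C)] If $\mathbf P\lhd\mathbf N\leq \GL_m(\C)$ are algebraic groups defined over $\Q$, there is a $\Q$-morphism $f\colon\mathbf N\to\GL_q(\C)$ with kernel $\mathbf P$ which takes $\mathbf N\cap\GL_m(\Z)$ into $\GL_q(\Z)$ (\cite[5.6]{Bo2} and \cite[7.13]{Bo1}).
\end{itemize}

A matrix $x$ is \emph{neat} if the Zariski closure of $\langle x\rangle$ is connected, and a group of matrices is neat if all of its elements are \cite[\S17]{Bo1}. If $x$ is neat and $r\geq1$, then $\langle x\rangle$ and $\langle x^r\rangle$ have the same closure, so any algebraic group containing $x^r$ contains $x$. In particular, a neat group is torsion-free and has connected closure.

\begin{lemma}\label{neat}
If $x\in\GL_m(\Z)$ is congruent to the identity modulo some $\ell\geq3$, then $x$ is neat. If $f$ is a morphism of algebraic groups with unipotent kernel and $f(y)$ is neat, then $y$ is neat.
\end{lemma}

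\begin{proof}
Unipotent algebraic groups are connected. The closure of $\langle x\rangle$ is the product of a unipotent group and a diagonalizable group whose character group is the subgroup of $\C^\times$ generated by the eigenvalues of $x$. If $\zeta$ is a root of unity in this subgroup, then $(\zeta-1)/\ell$ is an algebraic integer all of whose conjugates have modulus less than $1$, so $\zeta=1$. Hence the closure is connected. For the second statement, the closure of $\langle y\rangle$ maps onto the closure of $\langle f(y)\rangle$ with unipotent kernel.
\end{proof}

\begin{definition}
A group $\La$ is \emph{residually neat} if there are homomorphisms $\rho_c\colon\La\to\GL_{m_c}(\Z)$, for $c\geq1$, whose images are neat and whose kernels form a descending chain with trivial intersection.
\end{definition}

Such a group is torsion-free, and its subgroups are residually neat. For the rest of this section, $\La$ is a residually neat group of finite cohomological dimension $d$.

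\begin{lemma}\label{polycyclic}
If $S\leq\La$ is virtually solvable, then some $\rho_c$ is injective on $S$, and $S$ is polycyclic with $h(S)\leq d$.
\end{lemma}

\begin{proof}
The closure of $\rho_c(S)$ is connected and virtually solvable, hence solvable. So $\rho_c(S)$ is polycyclic by (A). The Hirsch length of a torsion-free solvable group is at most its cohomological dimension \cite[Theorem 7.10]{Bi}. Applying this to a finite index subgroup of $S$, we see that the non-decreasing sequence $h(\rho_c(S))$ is bounded by $d$. Once it is constant, the surjections $\rho_{c+1}(S)\to\rho_c(S)$ have finite, and therefore trivial, kernels. Thus the chain $S\cap\ker\rho_c$ is eventually constant, and so eventually trivial.
\end{proof}

For a virtually solvable subgroup $S\leq\La$, the \emph{isolator} of $S$ is the set
\[
\sqrt S=\{x\in\La : x^r\in S\text{ for some }r\geq1\}.
\]

\begin{lemma}\label{roots}
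The isolator $\sqrt S$ is a subgroup, and it contains $S$ with finite index.
\end{lemma}

\begin{proof}
Let $R$ be the subgroup generated by $\sqrt S$. It is enough to show that $[R:S]$ is finite. By neatness, $\rho_c(R)$ lies in the closure of $\rho_c(S)$, whose derived length is at most that of $S$. As this holds for all $c$, the group $R$ is solvable. By Lemma~\ref{polycyclic} it is polycyclic, and we may identify it with some $\rho_c(R)$.

Now $R$ and $S$ have the same closure $\mathbf S$, which is connected and solvable. The commutator subgroups $R'$ and $S'$ are both dense in $[\mathbf S,\mathbf S]$, which is unipotent by the Lie--Kolchin theorem. By (B), the index $[R':S']$ is finite, and hence so is $[SR':S]$. Finally, $R/SR'$ is finite, since it is a finitely generated abelian group generated by torsion elements.
\end{proof}

Call a subgroup $P\leq \La$ \emph{isolated} if it is polycyclic and $P=\sqrt P$. Then $\sqrt S$ is the smallest isolated subgroup containing $S$. If $P<Q$ are distinct isolated subgroups, then $h(P)<h(Q)$.

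\begin{theorem}\label{weyl}
Suppose that $P$ is isolated and $P\lhd N\leq\La$. Then
\[
\cd N/P=\cd N-h(P).
\]
\end{theorem}

\begin{proof}
We first show that $\cd N/P$ is finite. Choose $\rho=\rho_c$ injective on $P$. The closures $\mathbf P\lhd\mathbf N$ of $\rho(P)$ and $\rho(N)$ are defined over $\Q$; let $f$ be as in (C). Let $K$ and $M$ be the kernels of $\rho$ and $f\rho$ on $N$. Then $N/P$ has a normal series with factors
\[
KP/P\cong K,\qquad M/KP\cong\rho(M)/\rho(P),\qquad N/M\leq\GL_q(\Z).
\]
The first has cohomological dimension at most $d$. The second is polycyclic by (A), because $\rho(M)$ lies in the solvable group $\mathbf P$. So the second and third factors have finite vcd.

If a group has a normal subgroup of finite cohomological dimension with quotient of finite vcd, then some finite index subgroup has finite cohomological dimension. If the group is also torsion-free, then it has finite cohomological dimension by Serre's theorem \cite[VIII.3.1]{Br}. Since $P$ is isolated, $N/P$ is torsion-free. We can therefore apply this remark first to $M/P$ and then to $N/P$.

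The torsion-free polycyclic group $P$ is a Poincar\'e duality group of dimension $h(P)$. By Fel'dman's theorem \cite[Theorem 5.5]{Bi}, cohomological dimension is additive for an extension whose kernel is a Poincar\'e duality group and whose quotient has finite cohomological dimension. This gives the formula.
\end{proof}

\begin{corollary}\label{allweyl}
Let $E$ contain $\La$ as a normal subgroup of finite index, and let $S\leq E$ be virtually solvable. Then $N_E(S)/S$ is virtually torsion-free and
\[
\vcd N_E(S)/S=\vcd N_E(S)-h(S).
\]
\end{corollary}

\begin{proof}
Put $S_0=S\cap\La$ and $P=\sqrt{S_0}$. Both are normalized by $N_E(S)$. Some $\rho_c$ is injective on $P$, and $[P:S_0]$ is finite. So by (A) there is a finite index normal subgroup $\La_1$ of $\La$ with $S_0\La_1\cap P=S_0$. Let $N=N_E(S)\cap S_0\La_1$. Then $N\cap S=N\cap P=S_0$, so $NP/P\cong N/S_0$ is isomorphic to a finite index subgroup of $N_E(S)/S$. Since $NP$ is commensurable with $N_E(S)$, the result follows from Theorem~\ref{weyl}.
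\end{proof}

\section{Linear representations}\label{representations}

We now construct the homomorphisms $\rho_c$ for an outer automorphism group. Let $G$ be a finitely generated group, and let $\n_c$ be the rational Mal'cev Lie algebra of its largest nilpotent quotient of class at most $c$ \cite[Chapter 6]{Se}. Write $\exp\n_c$ for the corresponding group. The map $G\to\exp\n_c$ is universal among homomorphisms from $G$ to torsion-free divisible nilpotent groups of class at most $c$. The abelianization of $\n_c$ is $H_1(G;\Q)$.

The logarithms of the elements of $G$ span a lattice in $\n_c$ which is preserved by $\Aut(G)$. With respect to a basis of this lattice, $\Aut(G)$ maps to the integer points of the $\Q$-group $\mathbf A_c=\Aut(\n_c\otimes\C)$. Inner automorphisms map into the closed normal $\Q$-subgroup
\[
\mathbf I_c=\{\exp(\ad X): X\in\n_c\otimes\C\}.
\]
Applying (C) to $\mathbf I_c\lhd\mathbf A_c$, we obtain a representation
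\[
\rho_c\colon\Out(G)\to\GL_{m_c}(\Z).
\]

\begin{proposition}\label{reps}
Let $\phi\in\Aut(G)$.
\begin{enumerate}
\item The class $[\phi]$ lies in $\ker\rho_c$ if and only if $\phi$ induces an inner automorphism of $\exp\n_c$. In particular, $\ker\rho_{c+1}\leq\ker\rho_c$.
\item If $\phi$ acts on $H_1(G;\Q)$ by a neat matrix, then $\rho_c[\phi]$ is neat for all $c$.
\end{enumerate}
\end{proposition}

\begin{proof}
If a rational automorphism of $\n_c$ lies in $\mathbf I_c$, its logarithm is a rational point of $(\ad\n_c)\otimes\C$. It therefore equals $\exp(\ad X)$ with $X\in\n_c$, and corresponds to conjugation by $\exp X$. The converse is clear, and $\n_c$ is a quotient of $\n_{c+1}$. This proves (i).

An automorphism of a nilpotent Lie algebra which is trivial on the abelianization is trivial on every lower central factor, so it is unipotent. Thus $\mathbf A_c/\mathbf I_c\to\GL(H_1(G;\C))$ has unipotent kernel, and (ii) follows from Lemma~\ref{neat}.
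\end{proof}

\section{The common kernel of the representations}

To apply the results of Section~\ref{isolated}, we must control the group
\[
K(G)=\bigcap_c\ker\rho_c\leq\Out(G).
\]
We rely on two known results. For $G=\AG$, the second is due to Minasyan \cite[Proposition 6.9]{Mi}.

\begin{theorem}[Toinet \cite{To}]\label{toinet}
Let $p$ be a prime. Two elements of $\AG$ are conjugate if their images are conjugate in every finite $p$-group quotient of $\AG$.
\end{theorem}

\begin{theorem}[Antol\'in--Minasyan--Sisto \cite{AMS}]\label{ams}
Let $G$ be a subgroup of $\AG$. An automorphism of $G$ which preserves every conjugacy class of $G$ is inner.
\end{theorem}

The next lemma passes from rational nilpotent quotients to finite $p$-groups, using the Hattori--Stallings trace of the Magnus expansion. For a ring $R$, let $[R,R]$ be the additive subgroup generated by the elements $ab-ba$.

\begin{lemma}\label{trace}
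Let $G$ be a finitely generated subgroup of $\AG$ and let $[\phi]\in K(G)$. Then for every $g\in G$, the elements $g$ and $\phi(g)$ are conjugate in $\AG$.
\end{lemma}

\begin{proof}
Let $\pi\colon\AG\to Q$ be a surjection onto a finite $2$-group. The augmentation ideal $I$ of $\FF_2Q$ is nilpotent; choose $c\geq 1$ with $I^{c+1}=0$.

Let $R$ be the ring with a generator $X_v$ for each vertex $v$ of $\G$, in which $X_u$ and $X_v$ commute when $u$ and $v$ are adjacent, and in which all monomials of degree greater than $c$ vanish. The monomials of degree at most $c$, taken up to these commutations, form a $\Z$-basis. The subgroup $[R,R]$ is spanned by differences of pairs of basis elements, so $R/[R,R]$ is free abelian. Writing $R_\Q=R\otimes\Q$, we conclude that
\[
R\cap[R_\Q,R_\Q]=[R,R].
\]

Let $J$ be the ideal of $R_\Q$ generated by the $X_v$. The rule $v\mapsto1+X_v$ defines a homomorphism $\mu\colon\AG\to R^\times\cap(1+J)$. The group $1+J$ is torsion-free, divisible and nilpotent of class at most $c$, so $\mu|_G$ factors through $\exp\n_c$. By Proposition~\ref{reps}, $\mu(g)$ and $\mu(\phi(g))$ are conjugate in $1+J$. Their difference therefore lies in $[R_\Q,R_\Q]$, and hence in $[R,R]$.

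The rule $X_v\mapsto\pi(v)-1$ defines a ring homomorphism $R\to\FF_2Q$ which takes $\mu(a)$ to $\pi(a)$ for all $a\in\AG$. Thus $\pi(g)-\pi(\phi(g))$ lies in $[\FF_2Q,\FF_2Q]$. For any element of this subgroup, the coefficients on each conjugacy class of $Q$ sum to zero. So $\pi(g)$ and $\pi(\phi(g))$ are conjugate, and Theorem~\ref{toinet} applies.
\end{proof}

A \emph{virtual retract} of $\AG$ is a retract of a finite index subgroup. This property passes to finite index subgroups.

\begin{theorem}\label{kernel}
The group $K(\AG)$ is trivial. If $G$ is a virtual retract of $\AG$, then $K(G)$ is a torsion group.
\end{theorem}

\begin{proof}
Suppose $G$ is a retract of a subgroup $B$ of index $m$ in $\AG$. Each conjugacy class of $\AG$ is a union of at most $m$ orbits under conjugation by $B$. Elements of $G$ which are conjugate in $B$ are conjugate in $G$, as one sees by applying the retraction. So each conjugacy class of $\AG$ contains at most $m$ conjugacy classes of $G$. By Lemma~\ref{trace}, these are permuted by any $[\phi]\in K(G)$. Hence $\phi^{m!}$ is inner, by Theorem~\ref{ams}. When $G=\AG$ we may take $m=1$.
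\end{proof}

If $\G$ has $n$ vertices, write $\La_\G(\ell)$ for the kernel of $\Out(\AG)\to\GL_n(\Z/\ell)$, the principal congruence subgroup of level $\ell$.

\begin{corollary}\label{level}
For $\ell\geq3$, the group $\La_\G(\ell)$ is residually neat and has finite cohomological dimension.
\end{corollary}

\begin{proof}
The first claim follows from Lemma~\ref{neat}, Proposition~\ref{reps} and Theorem~\ref{kernel}. In particular the group is torsion-free, so the second follows from the finiteness of the vcd \cite{CV}.
\end{proof}

A group is \emph{virtually special} if a finite index subgroup is the fundamental group of a compact special cube complex. By Haglund and Wise \cite{HW}, some finite index subgroup is then a virtual retract of a right-angled Artin group. In this generality we need the following result.

\begin{theorem}[Fioravanti {\cite[Theorem C]{Fi}}]\label{fioravanti}
If $G$ is virtually special, then $\Out(G)$ is virtually torsion-free, has finite vcd, and satisfies the Tits alternative.
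\end{theorem}

\begin{proposition}\label{special}
Let $G$ be virtually special and let $E$ be a subgroup of $\Out(G)$ or of $\Aut(G)$. Then $E$ has a normal subgroup of finite index which is residually neat and has finite cohomological dimension.
\end{proposition}

\begin{proof}
Extension by the identity embeds $\Aut(G)$ in $\Out(G\ast F_2)$, and $G\ast F_2$ is virtually special. In view of Theorem~\ref{fioravanti}, it therefore suffices to find a residually neat subgroup of finite index in $\Out(G)$.

Let $G_0$ be a characteristic subgroup of finite index $m$ in $G$ which is a virtual retract of a right-angled Artin group. Choose a torsion-free finite index subgroup $\La_0\leq\Out(G_0)$ acting trivially on $H_1(G_0;\Z/3)$. It meets $K(G_0)$ trivially by Theorem~\ref{kernel}, so it is residually neat by Lemma~\ref{neat} and Proposition~\ref{reps}.

Let $q\colon\Aut(G)\to\Out(G)$ and $r\colon\Aut(G)\to\Out(G_0)$ be the natural maps. Choose a finite index subgroup $A\leq\Aut(G)$, acting trivially on $G/G_0$, such that $q(A)$ is torsion-free and $r(A)\leq\La_0$. We claim that $q$ and $r$ have the same kernel on $A$. It will follow that $q(A)\cong r(A)$ is residually neat.

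If $\phi\in A$ is inner, then $r(\phi)^m=1$, so $r(\phi)=1$. Conversely, suppose $r(\phi)=1$. Composing $\phi$ with conjugation by an element of $G_0$, we get an automorphism $\psi$ which is the identity on $G_0$ and on $G/G_0$. Then $z(g)=\psi(g)g^{-1}$ is a $1$-cocycle on $G/G_0$ with values in the center of $G_0$, and $\psi^m(g)=z(g)^mg$. Since $G/G_0$ has order $m$, the cocycle $z^m$ is a coboundary, so $\psi^m$ is inner. Thus $q(\phi)^m=1$, and so $q(\phi)=1$.
\end{proof}

\section{Bredon cohomological dimension}

A \emph{family} $\F$ of subgroups of a group $E$ is a non-empty collection closed under conjugation and under taking subgroups. A \emph{classifying space} for $\F$ is an $E$-CW complex with stabilizers in $\F$, in which every member of $\F$ has contractible fixed set. When $\F$ consists of the finite subgroups, the least dimension of such a space is denoted $\gd E$.

A \emph{Bredon module} is a contravariant functor from the category of orbits $E/V$, with $V\in\F$, to abelian groups. The \emph{Bredon cohomological dimension} $\cd_\F E$ is the projective dimension of the constant module $\underline\Z$. It is a lower bound for the dimension of a classifying space, and there is always one of dimension at most $\max\{3,\cd_\F E\}$ \cite{LM}. For $E'\leq E$, we define $\cd_\F E'$ using the members of $\F$ contained in $E'$. Then $\cd_\F E'\leq\cd_\F E$.

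\begin{definition}
A family is \emph{$k$-admissible} if it is closed under commensurability and its members are virtually solvable of Hirsch length at most $k$.
\end{definition}

For example, the virtually cyclic subgroups form a $1$-admissible family. The virtually abelian, virtually nilpotent and virtually solvable subgroups of Hirsch length at most $k$ form $k$-admissible families.

In the next two propositions, $E$ is a group with a residually neat normal subgroup $\La$ of finite index, $d=\cd\La$ is finite, and $\F$ is $k$-admissible. A \emph{$j$-flag} is a strictly increasing chain $\sigma=(P_0<\dots<P_j)$ of isolated subgroups of $\La$ belonging to $\F$. We allow $P_0=1$. Put
\[
N_\sigma=\bigcap_iN_E(P_i),\qquad W_\sigma=N_\sigma/P_0 .
\]
Hirsch length increases strictly along a flag. Together with Theorem~\ref{weyl}, this gives
\begin{equation}\label{bounds}
j\leq k-h(P_0),\qquad \vcd W_\sigma\leq d-h(P_0).
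\end{equation}

The following resolution is an algebraic form of the construction of L\"uck and Weiermann \cite{LW}, carried out for all Hirsch lengths at once.

\begin{proposition}\label{upper}
We have $\cd_\F\La\leq d+k$ and $\cd_\F E\leq k+\sup_\sigma\gd W_\sigma$.
\end{proposition}

\begin{proof}
For $V\in\F$, let $C_j(E/V)$ be the free abelian group on the $j$-flags $\sigma$ with $V\leq N_\sigma$ and $V\cap\La\leq P_0$. To the map $E/V\to E/V'$ sending $V$ to $gV'$, assign the homomorphism $C_j(E/V')\to C_j(E/V)$ sending $\sigma$ to $g\sigma g^{-1}$. With the simplicial boundary, $C_*$ is a complex of Bredon modules which vanishes above degree $k$.

The complex $C_*(E/V)$ is the chain complex of the poset of isolated subgroups in $\F$ which contain $V\cap\La$ and are normalized by $V$. By Lemma~\ref{roots} and admissibility, this poset has a least element, namely $\sqrt{V\cap\La}$. So $C_*$ is a resolution of $\underline\Z$. Each $C_j$ is a direct sum of submodules $M_\sigma$, where $M_\sigma$ is spanned by the conjugates of a single flag $\sigma$. Hence
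\[
\cd_\F E\leq k+\sup_\sigma\pd M_\sigma .
\]

Let $Y$ be a classifying space for the finite subgroups of $W_\sigma$, and let $X=E\times_{N_\sigma}Y$. The stabilizers in $X$ are commensurable with conjugates of $P_0$, so they lie in $\F$. A subgroup $V$ fixes a point of the component $gY$ exactly when $g^{-1}Vg$ lies in $N_\sigma$ and has finite image in $W_\sigma$, and then its fixed set in $gY$ is contractible. Since $P_0$ is isolated, this happens exactly when $g\sigma g^{-1}$ is a basis element of $M_\sigma(E/V)$. So the cellular chains of the fixed sets $X^V$ form a free resolution of $M_\sigma$. Thus $\pd M_\sigma\leq\gd W_\sigma$, which proves the second inequality.

For the first, take $E=\La$. The group $W_\sigma$ acts freely on the right of each fixed set $(\La/P_0)^V$. Hence the functor sending a $\Z W_\sigma$-module $B$ to the Bredon module
\[
\La/V\longmapsto\Z[(\La/P_0)^V]\otimes_{\Z W_\sigma}B
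\]
is exact. It takes free modules to free modules, and $\Z$ to $M_\sigma$. As $W_\sigma$ is torsion-free, \eqref{bounds} gives
\begin{equation}\label{pd}
\pd M_\sigma\leq\cd W_\sigma\leq d-h(P_0),
\end{equation}
and the first inequality follows.
\end{proof}

The same resolution gives a lower bound. For free abelian groups, the value $d+k$ is known from \cite{CMNP,Le}.

\begin{proposition}\label{lower}
Suppose that $\F$ contains all free abelian subgroups of rank $k$, and that $E$ has a subgroup $A\cong\Z^{k+1}$ whose centralizer has vcd equal to $d$. Then $\cd_\F E'\geq d+k$ for every finite index subgroup $E'\leq E$.
\end{proposition}

\begin{proof}
The case $k=0$ is clear, so let $k\geq1$. Replace $A$ by $A\cap E'\cap\La$, and pass to its centralizer in $E'\cap\La$. We may then assume that $E=E'=\La$ and that $A$ is central.

Regard $\Z\La$-modules as Bredon modules supported on the orbit $\La/1$. This preserves free modules, and hence $\Ext$ groups. The flags with $P_0\neq1$ span a subcomplex $C'_*$ of $C_*$. The quotient $D_*$ is a complex of $\Z\La$-modules, and $C_j\cong C_j'\oplus D_j$.

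Choose a module $M$ with $H^d(\La;M)\neq0$, and consider the spectral sequence
\[
E_1^{j,q}=\Ext^q(C_j,M)\Longrightarrow\Ext^{j+q}(\underline\Z,M).
\]
By \eqref{bounds} and \eqref{pd}, it vanishes for $j>k$ and for $q>d$, and $C'_*$ does not contribute to the row $q=d$. Therefore
\[
\Ext^{d+k}(\underline\Z,M)=\operatorname{coker}\bigl(\Ext^d_{\Z\La}(D_{k-1},M)\to\Ext^d_{\Z\La}(D_k,M)\bigr).
\]

Let $x_1,\dots,x_{k+1}$ be a basis of $A$. For a permutation $\pi$ of the indices, let $\sigma_\pi$ be the $k$-flag whose $i$th term is the isolator of $\langle x_{\pi(1)},\dots,x_{\pi(i)}\rangle$, for $0\leq i\leq k$. These flags are distinct and are fixed by $\La$. So
\[
z=\sum_\pi\operatorname{sgn}(\pi)\,\sigma_\pi
\]
defines a split injection of $\Z\La$-modules $\Z\to D_k$. For $i\geq 1$, the $i$th face of $\sigma_\pi$ is unchanged when $\pi(i)$ and $\pi(i+1)$ are exchanged, so $\partial z=0$ in $D_*$. Thus $z$ induces a surjection from the cokernel above onto $H^d(\La;M)$.
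\end{proof}

Torsion in the groups $W_\sigma$ is handled by the following theorem.

\begin{theorem}[L\"uck {\cite[Theorem 6.4]{Lu}}]\label{luck}
Suppose $W$ is virtually torsion-free with $\vcd W\leq d$, and that every chain of finite subgroups of $W$ has at most $\lambda$ strict inclusions. Then $\gd W\leq\max\{3,d\}+\lambda$.
\end{theorem}

Let $b_n$ be the greatest common divisor of the orders of the groups $\GL_n(\FF_\ell)$, as $\ell$ runs over the odd primes. Let $\lambda_n$ be the number of prime factors of $b_n$, counted with multiplicity. By Minkowski's calculation (see \cite[\S1]{Ser}), an odd prime $p$ divides $b_n$ at most $\sum_{i\geq0}\lfloor n/(p^i(p-1))\rfloor$ times. Taking $\ell=3$ shows that $2$ divides it at most $5n/2$ times. Hence $\lambda_n=O(n\log\log n)$.

All of the ingredients for the main theorem are now in place.

\begin{theorem}\label{main}
Let $G$ be a right-angled Artin group or, more generally, a virtually special group. Let $E$ be a subgroup of $\Out(G)$ or of $\Aut(G)$, and let $d=\vcd E$.
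\begin{enumerate}
\item Every virtually solvable subgroup $S\leq E$ is virtually polycyclic. Its Weyl group is virtually torsion-free, and
\[
\vcd N_E(S)/S=\vcd N_E(S)-h(S)\leq d-h(S).
\]
\item There is a finite index subgroup $\La\leq E$ such that
\[
\cd_\F\La\leq d+k
\]
for every $k$ and every $k$-admissible family $\F$. If $E=\Out(\AG)$, one may take $\La=\La_\G(\ell)$ for any $\ell\geq3$.
\item The group $E$ itself has a finite-dimensional classifying space for every such $\F$. If $E=\Out(\AG)$ and $\G$ has $n$ vertices, there is one of dimension at most $\max\{3,d\}+k+\lambda_n$.
\item The bound in \textup{(ii)} is optimal. For each $d\geq1$ there is a graph $\G$ with $\vcd\Out(\AG)=d$ such that, for every $k\leq d$, every finite index subgroup of $\Out(\AG)$ has Bredon cohomological dimension at least $d+k$ for the family of virtually abelian subgroups of rank at most $k$.
\end{enumerate}
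\end{theorem}

\begin{proof}
Let $\La$ be given by Proposition~\ref{special}, or by Corollary~\ref{level} if $E=\Out(\AG)$. Part (i) follows from Lemma~\ref{polycyclic} and Corollary~\ref{allweyl}, and part (ii) from Proposition~\ref{upper}.

For (iii), note that $(N_\sigma\cap\La)/P_0$ is torsion-free, so every finite subgroup of $W_\sigma$ embeds in $E/\La$. By \eqref{bounds} and Theorem~\ref{luck}, the numbers $\gd W_\sigma$ are bounded, and Proposition~\ref{upper} shows that $\cd_\F E$ is finite.

Now let $E=\Out(\AG)$ and $\La=\La_\G(3)$. Choose a finite set $L$ of odd primes, containing $3$, which realizes the greatest common divisor $b_n$. Given a flag $\sigma$ and $\ell\in L$, take the isolator of $P_0\cap\La_\G(\ell)$ in $\La_\G(\ell)$, and let $Q_\ell$ be its intersection with $N_\sigma$. Each $Q_\ell$ is normal in $N_\sigma$ and commensurable with $P_0$, and $Q_3=P_0$. So their product $Q$ contains $P_0$ with finite index, and $\gd W_\sigma\leq\gd N_\sigma/Q$.

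If $V/Q$ is a finite subgroup of $N_\sigma/Q$, then every element of $V\cap\La_\G(\ell)$ has a positive power in $P_0$, and so lies in $Q_\ell$. Hence $|V/Q|$ divides $|\GL_n(\FF_\ell)|$ for all $\ell\in L$, and so it divides $b_n$. Theorem~\ref{luck} gives $\gd W_\sigma\leq\max\{3,d\}+\lambda_n$, and Proposition~\ref{upper} completes the proof of (iii).

For (iv), let $\G$ be the join of $d$ pairs of non-adjacent vertices, so that $\AG=(F_2)^d$. By Laurence's description of the generators \cite{La}, $\Out(\AG)$ contains $\GL_2(\Z)^d$ with finite index. So its vcd is $d$, and each of its finite index subgroups contains a group $\Pi\cong(F_2)^d$. Since $\Pi$ contains $\Z^d$, the case $k<d$ follows from Proposition~\ref{lower}.

For $k=d$, let $X$ be the Cayley tree of $F_2$ with a cone attached along the axis of each maximal cyclic subgroup. This is a classifying space for the cyclic subgroups of $F_2$ \cite{JL}. The quotient $X/F_2$ is a finite graph with infinitely many discs attached, so $H_2(X/F_2;\Q)\neq0$. The virtually abelian subgroups of $\Pi$ are the subgroups of products of cyclic groups, so $X^d$ is a classifying space for them. By the K\"unneth formula $H_{2d}(X^d/\Pi;\Q)\neq0$. This is a Bredon homology group of $\Pi$, so the dimension is at least $2d$.
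\end{proof}

By the Tits alternative, the amenable subgroups of $E$ are the virtually solvable ones. They form a $d$-admissible family, so the dimension of $\La$ for the family of all amenable subgroups is at most $2d$. Part (i) does not extend to any larger collection closed under taking subgroups. Such a collection contains a copy of $F_2$, and $F_2$ has quotients containing free abelian groups of infinite rank.

Combining (ii) with Proposition~\ref{lower} gives exact values for many graphs. If $\Out(\AG)$ contains a free abelian group of rank equal to its vcd $d$, then for all $k<d$ and $\ell\geq3$, the group $\La_\G(\ell)$ has Bredon cohomological dimension exactly $d+k$ for the virtually abelian subgroups of rank at most $k$. By \cite{BuCV}, this applies to every tree which is not a star. For a discrete graph on $n\geq3$ vertices and $k=1$, it recovers the value $2n-2$ of \cite{GHS}.

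We have not decided whether the term $\lambda_n$ in (iii) can be dropped for right-angled Artin groups. For virtually special groups some error term is necessary. Degrijse and Souto \cite{DS} constructed free products $G$ of finite extensions of right-angled Coxeter groups for which $\gd\Out(G)-\vcd\Out(G)$ is arbitrarily large. These groups are virtually special, so in that generality the passage to a finite index subgroup in (ii) cannot be avoided.

\end{document}
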